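\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Gerst}{\mathsf{Gerst}}
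\newcommand{\BV}{\mathsf{BV}}
\newcommand{\Hyper}{\mathsf{HyperCom}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\OS}{OS}

\begin{document}

\title{Wonderful homotopy quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the Batalin--Vilkovisky reconnectad and prove that its homotopy quotient by the circle action is the reconnectad of toric varieties of graph associahedra, answering a question of Dotsenko, Keilthy, and Lyskov. This is a particular case of results on arbitrary matroids with building sets. Topologically, trivialising the circle action turns complements of hyperplane arrangements into their wonderful compactifications, and tori into toric varieties of Bergman fans. Algebraically, over the integers and with no realisability assumption, it turns duals of Orlik--Solomon algebras into duals of Chow rings. The quasi-isomorphism is given by one piecewise power series on the Bergman fan, which also produces a Givental group action in this generality.
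\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we show that wonderful compactifications of hyperplane arrangements, and Chow rings of matroids, are characterised by a universal property: they arise when a circle action on an operad-like structure is trivialised up to homotopy. Our starting point is a question of Dotsenko, Keilthy, and Lyskov \cite{DKL}. Having organised the toric varieties of graph associahedra into their \emph{wonderful reconnectad}, they asked for a Batalin--Vilkovisky reconnectad and for a computation, if only an algebraic one, of its homotopy quotient by the circle action. They named two obstacles. The operator $\Delta$ should be attached to the empty graph, where a reconnectad has no room for it. Moreover, the triangle is both a cycle and a complete graph, and these two roles call for different answers.\\

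The model for this question is the relationship, suggested by Kontsevich, between framed little disks and the spaces $\overline{\mathcal{M}}_{0,n+1}$. Drummond-Cole \cite{DC} proved that the latter form the homotopy quotient of the former by the circle; see also \cite{OV} for higher genus and \cite{KW} for the real locus. The algebraic statement, in characteristic zero, is due to Drummond-Cole and Vallette \cite{DCV} and to Khoroshkin, Markarian, and Shadrin \cite{KMS}, who obtained an explicit quasi-isomorphism from the Givental group action. Algebraic analogues were then found for brick manifolds \cite{DSV} and for Losev--Manin spaces \cite{DST}, which correspond to paths and to complete graphs. Each of these results concerns one particular family of varieties. On the other hand, all wonderful compactifications of De Concini and Procesi \cite{DCP} fit into one operad-like structure \cite{Rains}, and Coron \cite{Coron} extended that structure, together with its Koszul duality, to Chow rings of all matroids with building sets. We shall work in that generality.\\

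Both obstacles disappear once a graph is equipped with a family of cliques, which we call its \emph{inputs}. Taking the reconnected complement of a tube turns the neighbours of that tube into a clique, and this clique is the place at which the tube is composed; operators attached to the empty graph can act at such places. The triangle viewed as a cycle has three inputs, its edges, and the triangle viewed as a complete graph has only one. Inputs make sense for all matroids with building sets, and they allow us to define a Batalin--Vilkovisky structure $\BV$. It specialises to $\mathrm{ncBV}$ of \cite{DSV}, to $\mathrm{tBV}$ of \cite{DST}, and, after identifying parallel elements, to the usual operad $\BV$ and to the Batalin--Vilkovisky contractad of Khoroshkin and Lyskov \cite{KL}.\\

We prove two theorems on the homotopy quotient. The first one (Theorem~\ref{th:top}) says that for all complex hyperplane arrangements and all building sets, the square
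\[
\begin{tikzcd}
S^1\arrow{r}\arrow{d} & \{\text{arrangement complements}\}\rtimes S^1\arrow{d}\\
1\arrow{r} & \{\text{wonderful compactifications}\}
\end{tikzcd}
\]
is a homotopy pushout. The same holds for tori and the toric varieties of Bergman fans of arbitrary matroids, and for real points with $\{\pm1\}$ in place of $S^1$. The second one (Theorem~\ref{th:main}) gives, for all matroids and over $\Z$, an explicit quasi-isomorphism
\[
\theta\colon\Hyper\stackrel{\sim}{\longrightarrow}\BV/\Delta ,
\]
where the components of $\Hyper$ are the duals of the Chow rings. For graphs, these theorems answer the question of \cite{DKL} both topologically and algebraically, and show that the quotient does not depend on the choice of inputs. They also give the Bergman fan a categorical meaning, as was hoped for in \cite{DKL}.\\

The two theorems are proved independently. The topological proof uses real oriented blow-ups, as in \cite{Gaiffi,KSV}, and the idea of Salvatore \cite{Salvatore} that such models are built of free cells. The algebraic proof rests on the observation that a homotopy quotient by the circle is computed by an operadic analogue of the space of arcs. For the commutative structure, the arcs turn out to be dual to piecewise polynomials on the Bergman fan. As a result, the sums over trees weighted by integrals of $\psi$-classes in \cite{KMS} are replaced by one product on each cone, and the linear relations of the Chow ring say precisely that $\theta$ takes values in cycles. The one substantial fact about matroids that we use is the tropical Poincar\'e duality of Jell, Rau, and Shaw \cite{JRS}.\\

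Section~\ref{sec:background} collects the facts on matroids that we need. In Section~\ref{sec:inputs}, we introduce inputs, discuss homotopy pushouts, and define $\BV$, with a presentation in the case of graphs (Proposition~\ref{prop:presentation}). Section~\ref{sec:top} proves the topological theorem. In Section~\ref{sec:arcs}, we define arcs and show that they compute homotopy quotients (Theorem~\ref{th:arcs}). Finally, in Section~\ref{sec:main}, we prove the algebraic theorem, give a closed formula for graphs (Corollary~\ref{cor:formula}), and construct the Givental action (Theorem~\ref{th:givental}).

\section{Background and conventions}\label{sec:background}

Spaces are compactly generated and weakly Hausdorff. Chain complexes are non-negatively graded complexes of abelian groups, and the Koszul sign rule is in force. For a subset $T$ of a finite set $V$, we put $e_T=\sum_{v\in T}e_v\in\Z^V$. The letter $\K$ stands for $\C$ or $\R$, and $\bbS\subset\K^\times$ is the group of elements of absolute value one.

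\subsection{Built matroids and nested sets}

A \emph{built matroid} is a loopless matroid $M$ on a non-empty finite set $V$, together with a building set containing $V$. This is a set of non-empty flats, which we call \emph{tubes}, such that for each flat $F$ the matroid $M|F$ is the direct sum of its restrictions to the maximal tubes contained in $F$. A connected graph is viewed as the Boolean matroid on its vertex set, whose tubes are the subsets inducing connected subgraphs.

A set of tubes is \emph{nested} if the join of two or more of its pairwise incomparable members is never a tube. Such members are then disjoint, their union is a flat, and they are the maximal tubes in that flat. Also, the maximal tubes contained in the members of a chain of flats form a nested set \cite[Prop.~2.8]{FK}. We write $N^+(M)$ for the set of nested sets containing $V$. Each $\tau\in N^+(M)$ is the vertex set of a tree $\bbT_\tau$ with root $V$. If $T\in\tau$ and $F$ is the union of the children of $T$, we put $\lambda(T)=T\setminus F$. We attach to the vertex $T$ the matroid $M_{\tau,T}=(M|T)/F$ on $\lambda(T)$, whose tubes are the sets $(T'\vee F)\setminus F$ for tubes $T'\subset T$ not contained in $F$. For a graph $\Gamma$, this is the reconnected complement $(\Gamma_T)^*_F$ of \cite{DKL}.

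We shall use the \emph{substitution property}, see \cite[Sec.~3]{Coron} and \cite[Sec.~4.1]{DKL}. For each $\tau\in N^+(M)$, there is a bijection
\begin{equation}\label{eq:subst}
\{\tau'\in N^+(M)\colon \tau'\supset\tau\}\cong\prod_{T\in\tau}N^+(M_{\tau,T}),
\end{equation}
under which $T'\in\tau'$ becomes $T'\cap\lambda(T)$, where $T$ is the smallest member of $\tau$ containing $T'$. The tree $\bbT_{\tau'}$, with the built matroids at its vertices, is obtained by substituting the corresponding trees into the vertices of $\bbT_\tau$.

\subsection{Bergman fans and wonderful compactifications}\label{sec:varieties}

The cones $\sigma_\tau\subset\R^V/\R e_V$ spanned by the vectors $e_T$, $T\in\tau$, form a unimodular fan $\Sigma(M)$ supported on the Bergman fan of $M$ \cite{FS,FY}. Its dimension is $\operatorname{rk}M-1$. Let $X(M)$ be the space of $\K$-points of the corresponding smooth toric variety. By \eqref{eq:subst}, the star of $\sigma_\tau$ is the product of the fans $\Sigma(M_{\tau,T})$. The inclusion of an orbit closure is therefore a map
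\begin{equation}\label{eq:orbits}
\prod_{T\in\tau}X(M_{\tau,T})\hookrightarrow X(M).
\end{equation}
These maps are $(\K^\times)^V$-equivariant, are compatible with substitution, and preserve the non-negative parts $X_{\ge0}$. For graphs, they are the structure maps of the wonderful reconnectad.

A \emph{realisation} of $M$ is a subspace $L\subset\K^V$ on which the coordinate hyperplanes cut out an arrangement with matroid $M$. Projecting $L$ to $\K^T$ and then intersecting with $\K^{\lambda(T)}$ gives a realisation $L_{\tau,T}$ of $M_{\tau,T}$. The projective complement $Y^\circ(L)=(L\cap(\K^\times)^V)/\K^\times$ lies in the open orbit of $X(M)$. Its closure $Y(L)$ is the wonderful compactification. It is smooth and transversal to all torus orbits, and it meets the orbit of $\sigma_\tau$ in $\prod_{T\in\tau} Y^\circ(L_{\tau,T})$; see \cite{DCP,Denham,Tevelev}.

\subsection{Chow rings}\label{sec:chow}

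A \emph{piecewise polynomial} is a family $(f_\tau)_{\tau\in N^+(M)}$ of polynomials $f_\tau\in\Z[y_T\colon T\in\tau]$ such that, for $T\ne V$, equating $y_T$ to the variable of the parent of $T$ turns $f_\tau$ into $f_{\tau\setminus\{T\}}$. Such families form a ring $\PP(M)$, in which the variables have cohomological degree two. For each $\tau$, we also use the variables $x_T$ determined by
\begin{equation}\label{eq:xy}
y_T=\sum_{T'\in\tau,\ T'\supset T}x_{T'} .
\end{equation}
Since equating $y_T$ to the variable of the parent means putting $x_T=0$, the ring $\PP(M)$ is the Stanley--Reisner ring: it has a basis of monomials in the $x_T$ with nested support. For $v\in V$, let $t_v=\sum_{T\ni v}x_T$; on $\tau$, this is $y_T$ for the vertex $T$ with $v\in\lambda(T)$. The \emph{Chow ring} is
\[
A(M)=\PP(M)/(t_v\colon v\in V).
\]
It is free of finite rank over $\Z$, it is the Chow ring of $X(M)$, and it is the cohomology ring of $Y(L)$ for every complex realisation $L$ \cite{DCP,FY}.

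Keeping only the $f_{\tau'}$ with $\tau'\supset\tau$ defines, by \eqref{eq:subst}, a ring homomorphism
\begin{equation}\label{eq:restr}
\PP(M)\to\bigotimes_{T\in\tau}\PP(M_{\tau,T}).
\end{equation}
It sends $t_v$ to the element $t_v$ of the appropriate factor, and so descends to Chow rings. Geometrically, it is the pull-back along \eqref{eq:orbits} in equivariant Chow rings \cite{Brion}.

\subsection{Orlik--Solomon algebras}\label{sec:OS}

The Orlik--Solomon algebra $\OS(M)$ is the quotient of the exterior algebra on the dual basis vectors $e_v^*$ by the ideal generated by the elements $(e^*_{c_1}-e^*_{c_0})\wedge\cdots\wedge(e^*_{c_l}-e^*_{c_0})$, where $\{c_0,\ldots,c_l\}$ is a circuit. Up to sign, this element does not depend on the numbering of the circuit. For a complex realisation $L$, this algebra is the cohomology of $L\cap(\C^\times)^V$ \cite{OT}. We put
\[
\Gerst(M)=\Hom(\OS(M),\Z)\subset\Ext\Z^V .
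\]
Let $N_\tau\subset\Z^V$ be the span of the $e_T$, $T\in\tau$; it consists of the vectors that are constant on each $\lambda(T)$. The following description is essentially due to Zharkov \cite{Zharkov}.

\begin{lemma}\label{lem:zharkov}
We have $\Gerst(M)=\sum_{\tau\in N^+(M)}\Ext N_\tau$.
\end{lemma}

\begin{proof}
Given a circuit, let $T$ be the smallest member of $\tau$ containing it. The circuit is not contained in the flat $T\setminus\lambda(T)$, which is the direct sum of the children of $T$, so it has at least two elements in $\lambda(T)$. The corresponding relation therefore restricts to zero on $N_\tau$, and $\Ext N_\tau\subset\Gerst(M)$.

Conversely, number the elements of $V$. The algebra $\OS(M)$ has the no-broken-circuit basis \cite{OT}. It is indexed by the independent sets $v_1>\cdots>v_j$ for which each $v_k$ is the smallest element of the flat $F_k$ spanned by $v_1,\ldots,v_k$. The element $e_{F_1}\wedge\cdots\wedge e_{F_j}$ lies in some $\Ext N_\tau$, and it equals $e_{v_1}\wedge\cdots\wedge e_{v_j}$ plus monomials with a larger sum of indices. These elements pair with the basis of $\OS(M)$ by a unitriangular matrix, so they span $\Gerst(M)$.
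\end{proof}

By this lemma and \eqref{eq:subst}, the exterior product identifies $\Gerst(\tau):=\bigotimes_{T\in\tau}\Gerst(M_{\tau,T})$ with $\sum_{\tau'\supset\tau}\Ext N_{\tau'}$. This is a direct summand of $\Ext\Z^V$ contained in $\Gerst(M)$. It is preserved by the operator $\partial=e_V\wedge-$ and by the contraction $\iota$ with any fixed $e_v^*$, and $\iota\partial+\partial\iota=1$. Consequently,
\begin{equation}\label{eq:free}
\Gerst(\tau)\text{ has a homogeneous basis consisting of pairs }u,\ \partial u .
\end{equation}
For the same reason, $\Gerst(\tau)/\partial\Gerst(\tau)$ is identified with the image of $\Gerst(\tau)$ in $\Ext(\Z^V/\Z e_V)$, and that image is a direct summand. Its component of degree $j$ is the integral multi-tangent space $\mathbf{F}_j(\sigma_\tau)$ of tropical geometry, which vanishes for $j>\operatorname{rk}M-1$.

The cellular tropical Borel--Moore complex of $\Sigma(M)$ has the terms
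\begin{equation}\label{eq:BM}
C_{j,q}(M)=\bigoplus_{\dim\sigma_\tau=q}\mathbf{F}_j(\sigma_\tau),
\end{equation}
and its differential is the signed sum of the inclusions $\mathbf{F}_j(\sigma_\tau)\subset\mathbf{F}_j(\sigma_{\tau\setminus\{T\}})$. Bergman fans satisfy tropical Poincar\'e duality over $\Z$, and a fan has no higher tropical cohomology. This gives the following result; see also \cite{Aksnes}.

\begin{theorem}[{\cite[Th.~5.3 and Prop.~5.5]{JRS}}]\label{th:JRS}
For each $j$, the homology of $C_{j,\bullet}(M)$ is concentrated in degree $q=\operatorname{rk}M-1$.
\end{theorem}

\section{Reconnectads with inputs}\label{sec:inputs}

In this section, we enlarge the notion of a reconnectad so that it can accommodate unary operations, and define the Batalin--Vilkovisky structure.

\subsection{Inputs and the monad of trees}

\begin{definition}[input]
An \emph{input} of a built matroid $M$ is a choice of a vertex in each tree $\bbT_\tau$, $\tau\in N^+(M)$, compatible with contraction of edges. Equivalently, it is a non-empty upward closed family $\beta$ of tubes that meets each nested set in a chain; the chosen vertex is the smallest member of $\beta\cap\tau$.
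\end{definition}

\begin{definition}[arity]
A \emph{non-empty arity} $a$ is a built matroid with a family of inputs $(\beta_i)_{i\in I}$ indexed by a finite, possibly empty, set $I$. There is also the \emph{empty arity} $\emptyset$, which has no elements and exactly one input.
\end{definition}

We write $N^+(a)$, $X(a)$, $A(a)$ and so on for the objects associated to the underlying built matroid. For $\tau\in N^+(a)$, we give the tree $\bbT_\tau$ a root edge and, for each $i\in I$, a leaf attached at the vertex chosen by $i$. Every incoming edge of a vertex $T$, be it a leaf or not, defines an input of $M_{\tau,T}$: when a tree is substituted into $T$ by means of \eqref{eq:subst}, that edge becomes attached to one of its vertices. In this way, each vertex acquires an arity $a_{\tau,T}$, and the substitution property holds for arities by construction. For $\tau=\{T,V\}$, we denote the arity at $T$ by $a_T$ and the arity at the root by $a^*_T$; the latter has a new input $*$.

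\begin{example}\label{ex:cliques}
For a non-empty clique $K$ of a graph $\Gamma$, the tubes meeting $K$ form an input. Suppose that $a$ consists of $\Gamma$ and cliques $K_i$. Then $a_T$ consists of $\Gamma_T$ and the non-empty cliques $K_i\cap T$. The arity $a_T^*$ consists of $\Gamma^*_T$, the cliques $K_i$ disjoint from $T$, and the new clique $K_*$ of neighbours of $T$.
\end{example}

A \emph{type} is a groupoid of arities that contains $\emptyset$ and is closed under $a\mapsto a_{\tau,T}$. The arities of a type may carry extra structure inherited by the $a_{\tau,T}$, such as an orientation of a path or a realisation of a matroid. Isomorphisms are the bijections of $V$ and of $I$ preserving all structure. From now on, a type is fixed.

A \emph{tree on} $a\ne\emptyset$ is a tree $\bbT_\tau$ into whose edges, including the root edge and the leaves, finitely many bivalent vertices of arity $\emptyset$ have been inserted. A tree on $\emptyset$ is a string, possibly empty, of such vertices. A \emph{collection} is a functor from the type to spaces or to chain complexes. Substitution of trees makes
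\[
\calN(\calX)(a)=\coprod_{\bbT\text{ a tree on }a}\ \bigotimes_{w\text{ a vertex of }\bbT}\calX(a_w)
\]
a monad on collections.

\begin{definition}[operad of a given type]
An \emph{operad} is an algebra over the monad $\calN$. For the type of all connected graphs with families of cliques, we call it a \emph{reconnectad with inputs}. An operad $\calO$ is \emph{reduced} if $\calO(\emptyset)$ is the monoidal unit.
\end{definition}

Thus, $\calO(\emptyset)$ is a monoid acting on each $\calO(a)$ at the output, by $(r,p)\mapsto r\circ p$, and at each input, by $(p,r)\mapsto p\circ_ir$. There are compositions $\circ_T\colon\calO(a^*_T)\otimes\calO(a_T)\to\calO(a)$, and they satisfy $(p\circ_*r)\circ_Tq=p\circ_T(r\circ q)$. We put $\calO(\tau)=\bigotimes_{T\in\tau}\calO(a_{\tau,T})$. A monoid is viewed as an operad concentrated in the empty arity. An \emph{algebra} over $\calO$ is an object $W$ with a morphism from $\calO$ to the operad $a\mapsto\Hom(W^{\otimes I},W)$.

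A reduced operad is the same as an algebra over the monad of nested sets on non-empty arities. In particular, each reconnectad gives a reduced reconnectad with inputs whose components ignore the inputs. For every type, Section~\ref{sec:background} provides the following reduced operads:
\begin{itemize}
\item the operad $X$ of toric varieties and, if the arities carry realisations, its suboperad $Y$ of wonderful compactifications;
\item the operads $\Com_\bbS(a)=\bbS^V$ and $\Com(a)=\Z m_a$;
\item the operad $\Gerst$, with the exterior product as composition, for which $\partial$ is a derivation of degree one;
\item the operad $\Hyper(a)=\Hom(A(a),\Z)$, with compositions dual to \eqref{eq:restr}.
\end{itemize}
For graphs, $\Hyper$ is the integral homology of the complex wonderful reconnectad. Over a field of characteristic zero, the last two operads then become $\mathsf{grGerst}$ and $\mathsf{grHyperCom}$ \cite[Sec.~5.2 and 6.3]{DKL}.

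\subsection{Homotopy pushouts}\label{sec:pushouts}

Weak equivalences and fibrations of operads are defined componentwise. We dispose of automorphisms as one does with shuffle reconnectads. An \emph{ordered arity} is an arity with a total order of $V\sqcup I$. The vertices of a tree inherit orders: an incoming edge takes the position of the smallest element of $V\sqcup I$ lying above it. Ordered arities form a type without non-trivial automorphisms. The forgetful functor from collections to collections of that type preserves colimits and commutes with $\calN$. Colimits of operads are reflexive coequalisers of free operads, so the forgetful functor preserves those too. It also preserves and reflects weak equivalences.

For ordered arities, \emph{attaching a cell} means forming a pushout along $\calN(\dot C)\to\calN(C)$, where $\dot C\subset C$ is the inclusion of a sphere into a disk, or its analogue for chain complexes, placed in one arity. We call a morphism \emph{cellular} if the forgetful functor takes it to a transfinite composite of cell attachments. A dg operad is \emph{flat} if its components are complexes of free abelian groups; all topological operads are considered flat. The proof of the next lemma follows a standard pattern \cite{BB,Muro}.

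\begin{lemma}\label{lem:gluing}
Operads form a model category. Let $\calO\to\calO'$ be cellular, and let $f\colon\calO\to\calQ$ be a morphism of flat operads. Then $\calO'$ and $\calO'\sqcup_\calO\calQ$ are flat, and the latter is a homotopy pushout. If $f$ is a weak equivalence, so is $\calO'\to\calO'\sqcup_\calO\calQ$.
\end{lemma}

\begin{proof}
Let us first work with ordered arities, and attach one cell $C$ in arity $b$. Consider the trees on $a$ in which some vertices of arity $b$ are marked, each internal edge joins a marked vertex to an unmarked one, and the root edge and the leaves are attached to unmarked vertices. The component $\calO'(a)$ has an exhaustive filtration starting with $\calO(a)$. Its $n$-th step attaches, for each such tree with $n$ marked vertices, the object
\[
C^{\otimes n}\otimes\bigotimes_{w\text{ unmarked}}\calO(a_w)
\]
along the subobject where at least one of the first $n$ factors is $\dot C$. No quotients by group actions occur. Hence flatness is preserved, and the last assertion follows from the gluing lemma for spaces, or from the five lemma, by induction and passage to colimits.

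The same filtration, applied to a generating acyclic cofibration in place of $\dot C\subset C$, shows that its pushouts are componentwise acyclic inclusions. So the model structure transfers from collections, for ordered arities and, by means of the forgetful functor, for the original type. The forgetful functor takes generating cofibrations to composites of cell attachments, so it preserves and reflects homotopy pushouts. Finally, the last assertion is left properness for flat operads. Since cellular replacements of flat operads are flat, the usual argument shows that $\calO'\sqcup_\calO\calQ$ is a homotopy pushout.
\end{proof}

\subsection{The Batalin--Vilkovisky reconnectad}\label{sec:BV}

Suppose that $\bbS$ acts by automorphisms on a reduced topological operad $\calO$. The semidirect product of Salvatore and Wahl \cite{SW} now makes sense. We put $(\calO\rtimes\bbS)(a)=\calO(a)\times\bbS^I$, view a pair as the composite $p\circ(g_i)_{i\in I}$, and compose using the rule $g\circ p=(g\cdot p)\circ(g,\ldots,g)$. A morphism $\calO\rtimes\bbS\to\calQ$ is the same as a morphism of monoids $\bbS\to\calQ(\emptyset)$ together with a morphism $\calO\to\calQ$ that is equivariant for the conjugation action on $\calQ$.

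The algebraic version is as follows. A \emph{mixed operad} is a reduced dg operad $\calP$ with a derivation $\partial$ of degree one such that $\partial^2=0$ and $d\partial+\partial d=0$. Let $\sfD=\Z[\Delta]/(\Delta^2)$, where $\Delta$ has degree one. In any operad containing $\Delta$, the formula
\[
[\Delta,p]=\Delta\circ p-(-1)^{|p|}\sum_{i\in I}p\circ_i\Delta
\]
defines a derivation of square zero. The semidirect product $\calP\rtimes\sfD$ has the components $\calP(a)\otimes\sfD^{\otimes I}$; it is generated by $\calP$ and $\sfD$ subject to the relations $[\Delta,p]=\partial p$.

\begin{definition}[Batalin--Vilkovisky operad]
We put $\BV=\Gerst\rtimes\sfD$. For graphs with cliques, we call $\BV$ the \emph{Batalin--Vilkovisky reconnectad}; it is the homology of $\Com_{S^1}\rtimes S^1$.
\end{definition}

As expected, it describes an operator of order two.

\begin{proposition}\label{prop:presentation}
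For a type consisting of graphs, $\BV$ is generated by $\Delta$ and by one invariant element $m$ of degree zero in each arity with one vertex. The defining relations are $\Delta^2=0$ and, for each arity with two vertices numbered $1,2$ in either way,
\[
m\circ_1m=m\circ_2m,\qquad [\Delta,m]\circ_1m=m\circ_2[\Delta,m].
\]
\end{proposition}

\begin{proof}
The operad $\Gerst$ is generated by $m$ and $b=\partial m$, with the relations $m\circ_1m=m\circ_2m$, $b\circ_1m=m\circ_2b$, and $b\circ_1b=-b\circ_2b$, as in \cite[Sec.~5.2]{DKL}. Indeed, a monomial is a maximal nested set together with the set of vertices labelled $b$. The relations allow one to move the nested set along any edge of the graph associahedron, so the quotient is spanned by $2^{|V|}$ elements, which map to a basis of $\Ext\Z^V$. To obtain $\BV$, we add $\Delta$ and the relations $\Delta^2=0$, $[\Delta,m]=b$, $[\Delta,b]=0$. The last one follows from the other two, and $b\circ_1b=-b\circ_2b$ is obtained by applying $[\Delta,-]$ to $b\circ_1m=m\circ_2b$.
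\end{proof}

\subsection{Particular types}\label{sec:types}

Complete graphs with the single input $K=V$ form a type whose operads are twisted associative algebras. The relations above become $[m_1,m_2]=0$ and $[[\Delta,m_1],m_2]=0$, and $\BV$ is the algebra $\mathrm{tBV}$ of \cite{DST}.

Oriented paths, with the edges and the two ends as inputs, form a type whose operads are nonsymmetric operads without constants. The relations say that the product is associative and that, up to Koszul signs,
\[
\Delta(uvw)=\Delta(uv)w+u\Delta(vw)-u\Delta(v)w .
\]
So $\BV$ is the operad $\mathrm{ncBV}$ of \cite{DSV}. One may add to this type the oriented cycles, with the edges as inputs; a cycle with one or two vertices is given one or two inputs respectively. The triangle then has a component of rank $2^6$ as a cycle, and of rank $2^4$ as a complete graph. Some extra datum such as inputs is unavoidable: already on the one-vertex graph, $\mathrm{ncBV}$ has rank $8$ and $\mathrm{tBV}$ has rank $4$.

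\begin{remark}\label{rem:classical}
The operads $\Gerst$ and $\Hyper$ are insensitive to parallel elements, and $Y$ is insensitive to repeated coordinates. Our statements about these operads, and their proofs, are therefore unchanged if such repetitions are identified in each $a_{\tau,T}$. Consider the arrangements of the forms $z_i-z_j$, where $(i,j)$ runs over the oriented edges of a connected graph on $I$. Take the edge sets of connected induced subgraphs as tubes, and the vertices as inputs. The operads of this type are the contractads of \cite{Lyskov}, and for complete graphs they are the usual operads without constants. In the latter case, our theorems recover those of \cite{DC} and \cite{DCV,KMS}.
\end{remark}

\section{The topological homotopy quotient}\label{sec:top}

In this section, $Z$ denotes either the operad $X$ of toric varieties or the operad $Y$ of wonderful compactifications, and $Z^\circ(a)$ is the part of $Z(a)$ lying in the open orbit. By Section~\ref{sec:varieties}, the operad of sets underlying $Z$ is freely generated by the $Z^\circ(a)$, $a\neq\emptyset$.

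\subsection{Polar coordinates}

We define a suboperad $\widehat Z$ of the componentwise product $X_{\ge0}\times\Com_\bbS$, and a morphism $\pi\colon\widehat Z\to Z$, by
\[
\widehat Z(a)=\{(x,u)\in X_{\ge0}(a)\times\bbS^V\colon u\cdot x\in Z(a)\},\qquad \pi(x,u)=u\cdot x.
\]
The map $\pi$ is closed, since $\bbS^V$ is compact. The diagonal subgroup $\bbS\subset\bbS^V$ acts on $\widehat Z$ by automorphisms, freely in non-empty arities, and $\pi$ is invariant. Put $\widehat Z^\circ=\pi^{-1}(Z^\circ)$. As an operad of sets, $X_{\ge0}$ is freely generated by its open strata, and the compositions of $\Com_\bbS$ are bijective. Hence $\widehat Z$ is, as an operad of sets, freely generated by $\widehat Z^\circ$.

Over a toric chart $\K^k\times(\K^\times)^l$, the map $\widehat X(a)/\bbS\to X(a)$ is the passage to polar coordinates in the first $k$ variables. By transversality, near any point of $Z(a)$ those of these variables that vanish there are part of a coordinate system on $Z(a)$. It follows that $\widehat Z(a)/\bbS$ is a smooth manifold with corners with interior $Z^\circ(a)$, and that $\widehat Z(a)$ is a principal $\bbS$-bundle over it.

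The interior of $\widehat Y(a)$ is $(L\cap(\K^\times)^V)/\R_{>0}$. Thus $\widehat Y(a)$ is homotopy equivalent to the complement of the arrangement, and we call $\widehat Y$ the \emph{operad of arrangement complements}. Also, $X_{\ge0}(a)$ is a manifold with corners with contractible interior, so the projection $\widehat X\to\Com_\bbS$ is an equivariant weak equivalence.

\subsection{The pushout}

Since $\pi$ is invariant, it extends to a morphism $\widehat Z\rtimes\bbS\to Z$ sending $\bbS$ to the unit.

\begin{theorem}\label{th:top}
For every type, the square
\[
\begin{tikzcd}
\bbS\arrow{r}\arrow{d} & \widehat Z\rtimes\bbS\arrow{d}\\
1\arrow{r} & Z
\end{tikzcd}
\]
is a pushout and a homotopy pushout of topological operads. Thus the wonderful compactifications form the homotopy quotient of $\widehat Y\rtimes\bbS$ by $\bbS$, and the toric varieties of Bergman fans form the homotopy quotient of $\Com_\bbS\rtimes\bbS$ by $\bbS$. In particular, the complex wonderful reconnectad is the homotopy quotient of $\Com_{S^1}\rtimes S^1$ by the circle.
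\end{theorem}

\begin{proof}
By Section~\ref{sec:pushouts}, we may assume that the arities are ordered. For each $a\ne\emptyset$, let us triangulate $\widehat Z(a)/\bbS$ so that the boundary is a subcomplex. Then $\widehat Z(a)$ is obtained from its boundary by attaching free equivariant cells $\bbS\times C$, and the interiors of the simplices $C$ that occur partition $Z^\circ(a)$.

We claim that $\widehat Z$ is obtained from the trivial operad by freely attaching all these equivariant cells, in the order of increasing rank of $a$. To see this, we construct reduced operads $\calO_r$ with an $\bbS$-action and an equivariant morphism to $\widehat Z$, with two properties: the morphism is a homeomorphism in arities of rank at most $r$, and the operad of sets underlying $\calO_r$ is freely generated by the $\widehat Z^\circ(a)$ of rank at most $r$.

Let $\calO_0$ be the trivial operad, and suppose that $\calO_{r-1}$ has been constructed. For $a$ of rank $r$, the freeness of the underlying operads of sets shows that $\calO_{r-1}(a)$ maps bijectively onto the boundary of $\widehat Z(a)$. That boundary is covered by finitely many closed faces $\widehat Z(a^*_T)\times\widehat Z(a_T)$. On each face the inverse map is the composition $\circ_T$ of $\calO_{r-1}$, so the inverse is continuous. We may therefore attach the equivariant cells of all arities of rank $r$ to $\calO_{r-1}$, in the order of increasing dimension, and call the result $\calO_r$. Since the operads are reduced, this changes nothing in smaller ranks and gives $\calO_r(a)=\widehat Z(a)$ in rank $r$. On underlying sets, it freely adjoins the open cells. This completes the induction, and $\widehat Z$ is the colimit of the $\calO_r$.

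By its universal property, the functor $-\rtimes\bbS$ is a left adjoint from reduced operads with an $\bbS$-action to operads under $\bbS$, and it sends $\calN(\bbS\times C)$ to the coproduct of $\bbS$ and $\calN(C)$. Hence the morphism $\bbS\to\widehat Z\rtimes\bbS$ is cellular, with the cells $C$. By Lemma~\ref{lem:gluing}, its pushout $\calQ$ along $\bbS\to1$ is a homotopy pushout.

The operad $\calQ$ is obtained from the trivial operad by attaching the same cells $C$. As an operad of sets, it is thus freely generated by $Z^\circ$, and the canonical morphism $\calQ\to Z$ is bijective. The morphism $\widehat Z\to\calQ$ is surjective, since its image contains the generators, and its composite with $\calQ\to Z$ is the closed map $\pi$. Therefore $\calQ\to Z$ is closed, and so it is an isomorphism.

For $Z=X$, we may finally replace $\widehat X\rtimes\bbS$ by $\Com_\bbS\rtimes\bbS$, which is weakly equivalent to it under $\bbS$.
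\end{proof}

\section{Arcs and algebraic homotopy quotients}\label{sec:arcs}

In this section, $\calP$ is an arbitrary flat mixed operad, and $z$ is a formal variable of degree $-2$.

\subsection{The standard model}

We use the model of the homotopy quotient from \cite{KMS}, with generators chosen so that no denominators appear.

\begin{definition}[homotopy quotient by $\Delta$]
The dg operad $(\calP\rtimes\sfD)/\Delta$ is obtained from $\calP\rtimes\sfD$ by freely adjoining elements $\varphi_k$, $k\ge1$, of empty arity and of degree $2k$, with the differential
\[
d\Phi(z)=-z\Delta\Phi(z),\qquad \Phi(z)=1+\sum_{k\ge1}\varphi_kz^k .
\]
\end{definition}

Let $\widetilde\sfD$ be its component of empty arity, so that $(\calP\rtimes\sfD)/\Delta=(\calP\rtimes\sfD)\sqcup_\sfD\widetilde\sfD$.

\begin{lemma}\label{lem:acyclic}
The augmentation $\widetilde\sfD\to\Z$ is a quasi-isomorphism. Consequently, $(\calP\rtimes\sfD)/\Delta$ is the homotopy pushout of $\Z\leftarrow\sfD\to\calP\rtimes\sfD$.
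\end{lemma}

\begin{proof}
The algebra $\widetilde\sfD$ has a basis of words in $\Delta$ and the $\varphi_k$ that do not contain $\Delta\Delta$. Put $\varphi_0=1$. Each non-empty word is uniquely of the form $w\varphi_k$ or $w\Delta\varphi_{k-1}$, where $k\ge1$ and $w$ does not end with $\Delta$. The differential does not decrease $k$, so $k$ defines a filtration of the augmentation ideal, finite in each degree. Each graded piece is the tensor product of $\widetilde\sfD/\widetilde\sfD\Delta$ with the contractible complex $\Z\varphi_k\to\Z\Delta\varphi_{k-1}$. This proves the first assertion. The second one follows from Lemma~\ref{lem:gluing}, since $\sfD\to\widetilde\sfD$ is cellular.
\end{proof}

\subsection{The operad of arcs}

The following definition imitates that of the coordinate ring of the space of arcs of an affine scheme.

\begin{definition}[operad of arcs]
The reduced dg operad $\J\calP$ is generated by symbols $p^{(k)}$ of degree $|p|+2k$, for $k\ge0$, linear in $p\in\calP(a)$, $a\ne\emptyset$. In terms of the series $p(z)=\sum_kp^{(k)}z^k$, its relations and its differential are
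\[
(p\circ_Tq)(z)=p(z)\circ_Tq(z),\qquad d(p(z))=(dp)(z)+z\,(\partial p)(z).
\]
\end{definition}

Thus a morphism of graded operads $\J\calP\to\calQ$ is the same as a morphism $\calP\to\calQ[[z]]$, which we call an \emph{arc}.

For $p=\bigotimes_{T\in\tau}p_T\in\calP(\tau)$, let $p(y)$ be the composite along $\bbT_\tau$ of the series $p_T(y_T)$. We expand it in the variables $x_T$ of \eqref{eq:xy}, and denote by $p[\mu]\in\J\calP(a)$ the coefficient of a monomial $\mu$. If $\mu$ has nested support, we let $\tau_\mu$ be the union of that support with $\{V\}$.

\begin{proposition}\label{prop:normal}
For $a\neq\emptyset$, the maps $p\mapsto p[\mu]$ define an isomorphism
\[
\bigoplus_{\mu}\calP(\tau_\mu)\cong\J\calP(a),
\]
where $\mu$ runs over the monomial basis of $\PP(a)$. On flat mixed operads, the functor $\J$ preserves injections and quasi-isomorphisms.
\end{proposition}

\begin{proof}
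The change of variables \eqref{eq:xy} is invertible over $\Z$. So the component of arity $a$ of the free operad on the symbols $p^{(k)}$ is the direct sum of copies of $\calP(\tau)$ indexed by the pairs $(\tau,\mu)$ with $\tau\supset\tau_\mu$. Let $\gamma_T\colon\calP(\tau)\to\calP(\tau\setminus\{T\})$ be the composition along the edge from $T$ to its parent. The ideal of relations is spanned by the coefficients of the series
\[
p(y)|_{x_T=0}-(\gamma_Tp)(y),\qquad p\in\calP(\tau),\quad V\ne T\in\tau ,
\]
that is, by the elements $p[\mu]-(\gamma_Tp)[\mu]$ with $T\notin\tau_\mu$. Hence $\J\calP(a)$ is the direct sum over $\mu$ of the colimits of the diagrams $\tau\mapsto\calP(\tau)$, $\tau\supset\tau_\mu$. Each indexing poset has the terminal object $\tau_\mu$, which proves the first assertion and the statement on injections.

The differential of $p[\mu]$ is $(dp)[\mu]$ plus terms indexed by monomials of smaller degree. The filtration by the degree of $\mu$ is finite in each homological degree, and its graded pieces are sums of shifts of the complexes $\calP(\tau_\mu)$. This gives the statement on quasi-isomorphisms.
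\end{proof}

\subsection{Comparison of the two models}

For $p\in\calP(a)$, consider the conjugate
\[
p^\Phi(z)=\Phi(z)^{-1}\circ p\circ(\Phi(z),\ldots,\Phi(z)),
\]
a series with coefficients in $(\calP\rtimes\sfD)/\Delta$; compare \cite{KMS,Ward}. Conjugation is compatible with compositions. Since $d(\Phi^{-1})=z\Phi^{-1}\Delta$, we have
\[
d(p^\Phi)=(dp)^\Phi+z[\Delta,p]^\Phi=(dp)^\Phi+z(\partial p)^\Phi .
\]
Thus $p(z)\mapsto p^\Phi(z)$ defines a morphism of dg operads $\kappa_\calP\colon\J\calP\to(\calP\rtimes\sfD)/\Delta$.

By a \emph{free resolution} of $\calP$ we mean a quasi-isomorphism of mixed operads $\calR\to\calP$ where, for ordered arities, $\calR$ is obtained from the trivial operad by successively adjoining pairs of free generators $u,\partial u$, with $du$ in the operad constructed so far. We write $\calR/\partial$ for the quotient of $\calR$ by the ideal generated by the image of $\partial$; it is freely generated by the elements $u$.

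\begin{theorem}\label{th:arcs}
For every flat mixed operad $\calP$, the morphism $\kappa_\calP$ is a quasi-isomorphism. Moreover, for every free resolution $\calR\to\calP$ there are quasi-isomorphisms
\[
\J\calP\longleftarrow\J\calR\longrightarrow\calR/\partial ,
\]
the second of which sends $p(z)$ to the class of $p$.
\end{theorem}

\begin{proof}
All these constructions commute with the forgetful functor, so we may assume that the arities are ordered. Free resolutions then exist, by the usual procedure of killing homology classes. Given one, consider the commutative diagram
\[
\begin{tikzcd}
\J\calP\arrow[swap]{d}{\kappa_\calP} & \J\calR\arrow{l}\arrow[swap]{d}{\kappa_\calR}\arrow{dr}{\varepsilon} & \\
(\calP\rtimes\sfD)/\Delta & (\calR\rtimes\sfD)/\Delta\arrow{l}\arrow{r} & \calR/\partial ,
\end{tikzcd}
\]
in which the bottom right arrow sends $\Delta$ and all $\varphi_k$, $k\ge1$, to zero. The top arrow is a quasi-isomorphism by Proposition~\ref{prop:normal}.

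The bottom left arrow is the pushout of the quasi-isomorphism $\calR\rtimes\sfD\to\calP\rtimes\sfD$ along a cellular morphism. Next, the morphism $\sfD\to\calR\rtimes\sfD$ is cellular, with the cells $u$, because $\partial u=[\Delta,u]$. Hence $\widetilde\sfD\to(\calR\rtimes\sfD)/\Delta$ is cellular, and the bottom right arrow is the pushout along it of the quasi-isomorphism $\widetilde\sfD\to\Z$. By Lemma~\ref{lem:gluing}, both bottom arrows are quasi-isomorphisms.

It remains to treat $\varepsilon$. Let $\calU$ be the collection of indecomposables of $\calR$, with its basis of elements $u,\partial u$. As a graded operad, $\J\calR$ is freely generated by $\bigoplus_{k\ge0}\calU^{(k)}$. We filter $\J\calR$ and $\calR/\partial$ by the number of generators. The differentials do not decrease that number, which is bounded by the rank of the arity. The associated graded morphism is obtained by applying $\calN$ to the projection
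\[
\Bigl(\bigoplus_{k\ge0}\calU^{(k)},\ d+z\partial\Bigr)\longrightarrow(\calU/\partial\calU,\ d).
\]
Its kernel is the total complex of a double complex with finitely many terms in each total degree. That double complex is exact in the direction of $z\partial$, which sends $u^{(k)}$ to $(\partial u)^{(k-1)}$ for $k\ge1$. So the projection is a quasi-isomorphism of complexes of free abelian groups, and $\calN$ preserves such quasi-isomorphisms. Thus $\varepsilon$ is a quasi-isomorphism, and then so are $\kappa_\calR$ and $\kappa_\calP$.
\end{proof}

\section{The wonderful homotopy quotient}\label{sec:main}

We now apply the previous section to $\calP=\Gerst$, for an arbitrary type. The suboperad of $\Gerst$ formed by the elements of exterior degree zero is $\Com$.

\subsection{Arcs and piecewise polynomials}

For $\tau\in N^+(a)$, let $\Theta_{a,\tau}$ be the composite along $\bbT_\tau$ of the series $m_{a_{\tau,T}}(y_T)$, $T\in\tau$. The relations of $\J\Com$ say that $\Theta_a=(\Theta_{a,\tau})_\tau$ is a piecewise power series with coefficients in $\J\Com(a)$. It can be paired with any element $h$ of the graded dual $\PP(a)^\vee$.

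We give $\J\Gerst$ a second grading, the \emph{height}, by declaring the height of $p^{(k)}$ to be the exterior degree of $p$. The differential raises the height by one, and the part of height zero is $\J\Com$.

\begin{proposition}\label{prop:cycles}
The map $h\mapsto\langle h,\Theta_a\rangle$ is an isomorphism of graded operads $\PP^\vee\cong\J\Com$. It identifies $\Hyper$ with the suboperad of cycles of height zero in $\J\Gerst$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:normal}, the coefficients of $\Theta_a$ at the monomials $\mu$ form a basis of $\J\Com(a)$, so our map is bijective. For $\tau=\{T,V\}$, the homomorphism \eqref{eq:restr} sends $\Theta_a$ to $\Theta_{a^*_T}\circ_T\Theta_{a_T}$, so our map is a morphism of operads.

To compute the differential, we embed $\Gerst$ into the mixed operad $\mathsf{E}$ with $\mathsf{E}(a)=\Ext\Z^V$ and $\partial=e_V\wedge-$. All compositions of $\mathsf{E}$ are isomorphisms, so Proposition~\ref{prop:normal} gives
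\[
\J\Gerst(a)\subset\J\mathsf{E}(a)=\Ext\Z^V\otimes\PP(a)^\vee ,
\]
and for $\omega\in\mathsf{E}(\tau)=\Ext\Z^V$ the series $\omega(y)$ is $\omega\otimes\Theta_{a,\tau}$. The differential acts on this series as exterior multiplication by
\[
\sum_{T\in\tau}y_Te_{\lambda(T)}=\sum_{v\in V}t_ve_v .
\]
Therefore $d(1\otimes h)=\sum_{v}e_v\otimes h(t_v\cdot-)$. This vanishes exactly when $h$ vanishes on the ideal generated by the $t_v$, that is, when $h\in\Hyper(a)$.
\end{proof}

In particular, every formal one-parameter family of $\Com$-algebra structures on a graded module gives a $\Hyper$-algebra structure on that module.

\subsection{The quasi-isomorphism}

Let $\Theta^\Phi_a=\kappa_\Gerst(\Theta_a)$. This is the piecewise power series with coefficients in $(\BV/\Delta)(a)$ whose value on $\tau$ is the composite along $\bbT_\tau$ of the elements
\[
m^\Phi(y_T)=\Phi(y_T)^{-1}\circ m_{a_{\tau,T}}\circ(\Phi(y_T),\ldots,\Phi(y_T)),\qquad T\in\tau .
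\]

\begin{theorem}\label{th:main}
For every type of built matroids with inputs, the formula $\theta(h)=\langle h,\Theta^\Phi_a\rangle$ defines a quasi-isomorphism of dg operads
\[
\theta\colon(\Hyper,0)\longrightarrow\BV/\Delta
\]
over $\Z$, and hence over every commutative ring. In particular, the homotopy quotient of the Batalin--Vilkovisky reconnectad by $\Delta$ is the homology of the complex wonderful reconnectad.
\end{theorem}

\begin{proof}
The map $\theta$ is the composite of the inclusion $\Hyper\subset\J\Gerst$ with the quasi-isomorphism $\kappa_\Gerst$. The complex $\J\Gerst$ lives in non-negative heights, so by Proposition~\ref{prop:cycles} its homology of height zero is $\Hyper$. We have to show that it has no homology of positive height. For that, we shall use the other model provided by Theorem~\ref{th:arcs}.

Let $\mathbb{I}$ be the cellular chain complex of the unit interval, with the basis $[0],[1],\ell$ and with $d\ell=[1]-[0]$. Let $\calR$ be the Boardman--Vogt construction of $\Gerst$ \cite{BM}, which is its cobar-bar construction. The component $\calR(a)$ is the quotient of
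\[
\bigoplus_{\tau\in N^+(a)}\Gerst(\tau)\otimes\mathbb{I}^{\otimes(\tau\setminus\{V\})}
\]
in which an internal edge labelled $[0]$ is contracted using the composition of $\Gerst$. The compositions of $\calR$ graft trees and label the new edge by $[1]$. The derivation $\partial$ acts on the factors $\Gerst(\tau)$. The augmentation of $\mathbb{I}$ gives a morphism of mixed operads $\calR\to\Gerst$.

Let us check that this is a free resolution. For the filtration by $|\tau|$, the graded piece corresponding to $\tau$ is $\Gerst(\tau)\otimes(\mathbb{I}/\Z[0])^{\otimes(\tau\setminus\{V\})}$, which is acyclic unless $\tau=\{V\}$. Hence $\calR\to\Gerst$ is a quasi-isomorphism. Further, $\calR$ is freely generated by
\[
\calU(a)=\bigoplus_{\tau\in N^+(a)}\Gerst(\tau)\otimes\ell^{\otimes(\tau\setminus\{V\})} .
\]
By \eqref{eq:free}, each summand has a basis of pairs $u,\partial u$. We may adjoin these in the order of increasing rank of $a$, and then of increasing $|\tau|$.

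Define the height on $\calR$ as the exterior degree minus the number of labels $\ell$, and give $p^{(k)}\in\J\calR$ the height of $p$. All differentials raise the height by one, and the quasi-isomorphisms $\J\Gerst\leftarrow\J\calR\to\calR/\partial$ preserve it. It is thus enough to show that $\calR/\partial$ has no homology of positive height.

Filter $\calR/\partial$ by the number of generators. The associated graded complex is $\calN(\calU/\partial\calU)$, where the differential of $\calU$ is the signed sum of edge contractions. By Section~\ref{sec:OS}, $(\calU/\partial\calU)(a)$ is the tropical Borel--Moore complex \eqref{eq:BM}, and $C_{j,q}(a)$ has height $j-q$. By Theorem~\ref{th:JRS}, its homology occurs only for $q=\operatorname{rk}a-1\ge j$, that is, in non-positive heights. By the K\"unneth formula, the same holds for tensor products of these complexes of free abelian groups: since the differential raises the height, the $\mathrm{Tor}$ terms contribute in lower heights. The filtration is finite in each arity, so $\calR/\partial$ has no homology of positive height, as required.

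Finally, in each arity $\theta$ is a quasi-isomorphism of non-negatively graded complexes of free abelian groups. It is thus a homotopy equivalence, and it remains one after any extension of scalars.
\end{proof}

\begin{remark}
The vanishing of homology used in this proof has known relatives. The complex $(\calR/\partial)(a)$ is a cubical complex computing the tropical homology of the canonical compactification of $\Sigma(a)$, whose cohomology was identified with the Chow ring by Amini and Piquerez \cite{AP}. Over $\mathbb{Q}$, the vanishing is also a form of the Koszul duality of \cite{Coron,DKL}. What Theorem~\ref{th:main} adds is the identification of this structure with a homotopy quotient, and the morphism $\theta$.
\end{remark}

By Lemma~\ref{lem:acyclic}, the theorem has the following meaning. For every dg operad $\calQ$, the derived space of morphisms $\Hyper\to\calQ$ is the homotopy fibre, over $\Delta\mapsto0$, of the restriction map from morphisms $\BV\to\calQ$ to morphisms $\sfD\to\calQ$.

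\subsection{A closed formula for graphs}

Let $a$ be a graph $\Gamma$ with inputs, and let $\nu_a\in\Hyper(a)$ be the fundamental class of the toric variety $X(\Gamma)$. If $\tau$ is a maximal nested set, $\lambda$ identifies the vertices of $\bbT_\tau$ with $V$. We write $p_\tau(v)$ for the parent of a vertex $v$, and $m_\tau^\Phi(t)$ for the composite along $\bbT_\tau$ of the series $m^\Phi(t_v)$, $v\in V$.

\begin{corollary}\label{cor:formula}
The sum over all maximal nested sets
\[
\sum_{\tau}\ \frac{m^\Phi_\tau(t)}{\prod_{v\text{ not the root}}\,(t_v-t_{p_\tau(v)})}
\]
is a power series in the variables $t_v$, and its constant term is $\theta(\nu_a)$.
\end{corollary}

\begin{proof}
The denominator is the product of the $x_T$ over $V\ne T\in\tau$. Since the fan $\Sigma(\Gamma)$ is complete and unimodular, this is the localisation formula \cite{Brion} for the integral over $X(\Gamma)$, applied to the homogeneous components of $\Theta_a^\Phi$.
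\end{proof}

\begin{example}
For a graph with two vertices, we obtain
\[
\theta(\nu_a)=m\circ_1m'-m'\circ_2m,\qquad m'=\sum_im\circ_i\varphi_1-\varphi_1\circ m .
\]
Since $dm'=[\Delta,m]$, the equation $d\theta(\nu_a)=0$ is exactly the order two relation of Proposition~\ref{prop:presentation}.
\end{example}

\begin{example}
One motivation of \cite{DKL} was the lack of scalar products for noncommutative hypercommutative algebras. Let $W$ be a dg $\mathrm{ncBV}$-algebra over a field $\Bbbk$, with operators $\varphi_k$ satisfying $d\Phi=-z\Delta\Phi$. Let $\operatorname{tr}\colon W\to\Bbbk$ be a chain map that vanishes on commutators, on the image of $\Delta$, and on the elements $\Delta(u)v+(-1)^{|u|}u\Delta(v)$. By Proposition~\ref{prop:presentation}, $W\oplus\Bbbk$ is a $\BV/\Delta$-algebra for the type of oriented paths and cycles, with $\operatorname{tr}$ attached to the one-vertex cycle. Corollary~\ref{cor:formula} then gives cyclically symmetric forms $W^{\otimes n}\to\Bbbk$ of degree $2n-2$. Together with the operations attached to paths, they satisfy all relations that hold in the homology of the toric varieties of cyclohedra.
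\end{example}

\subsection{Givental symmetries}

Inputs also provide $\psi$-classes. For an arity $a$, we define elements of $A(a)$ by
\[
\psi_0=-x_V,\qquad \psi_i=\sum_{T\in\beta_i}x_T\quad(i\in I).
\]
On $\tau$, the piecewise polynomial $\psi_i$ is $y_T$ for the vertex $T$ carrying the leaf $i$. For a tube $T\neq V$, let $(\iota_T)_*\colon A(a^*_T)\otimes A(a_T)\to A(a)$ be the Gysin map; it sends the image of $f\in A(a)$ under \eqref{eq:restr} to $x_Tf$.

Let $\calQ$ be a graded operad. A morphism $f\colon\Hyper\to\calQ$ amounts to a system of classes $\alpha_a\in A(a)\otimes\calQ(a)$ that factorise on the boundary, as in a cohomological field theory. The \emph{Givental group} of $\calQ$ consists of the series $g(z)=1+\sum_{k\ge1}g_kz^k$ with $g_k\in\calQ(\emptyset)$ of degree $2k$. The following result generalises the actions used in \cite{DSV,KMS,SZ}.

\begin{theorem}\label{th:givental}
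There is a unique right action of the Givental group on $\Hom(\Hyper,\calQ)$, natural in $\calQ$, with the following property: if $f$ is the restriction of the morphism $\J\Com\to\calQ$ given by an arc $m(z)$, then $f\cdot g$ is the restriction of the morphism given by the arc $g(z)^{-1}\circ m(z)\circ(g(z),\ldots,g(z))$. For $g=1+rz^k$, the part of $\alpha_a\cdot g$ linear in $r$ is
\begin{multline*}
(-1)^{k+1}\psi_0^k\,r\circ\alpha_a+\sum_{i\in I}\psi_i^k\,\alpha_a\circ_ir\\
+\sum_{T\ne V}\ \sum_{s+t=k-1}(-1)^{t+1}(\iota_T)_*\Bigl(\psi_*^s\alpha_{a_T^*}\circ_T\bigl(r\circ\psi_0^t\alpha_{a_T}\bigr)\Bigr).
\end{multline*}
\end{theorem}

\begin{proof}
Let us regard $\Hyper$ and $\J\Gerst$ as mixed operads with $\partial=0$. We have seen that the inclusion of the former into the latter is a quasi-isomorphism. By Proposition~\ref{prop:normal}, $\J\Hyper\to\J\J\Gerst$ is an injective quasi-isomorphism. Its source has zero differential and lies in height zero, and its target lies in non-negative heights. So $\J\Hyper$ is the suboperad of cycles of height zero.

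The arc $p\mapsto(p(z))(z)$ defines a morphism $\J\Gerst\to\J\J\Gerst$ that preserves the height and commutes with the differentials. It therefore restricts to a morphism $c\colon\Hyper\to\J\Hyper$. We define $f\cdot g$ as the composite of $c$ with the morphism $\J\Hyper\to\calQ$ given by the arc
\[
h\mapsto g(z)^{-1}\circ f(h)\circ(g(z),\ldots,g(z)).
\]
This is natural in $\calQ$, and it has the required property by the definition of $c$.

By naturality, the remaining assertions may be checked in the universal case, where $\calQ$ is obtained from $\Hyper$ by freely adjoining the coefficients of the series involved. By the description of free extensions in the proof of Lemma~\ref{lem:gluing}, this operad embeds into the analogous extension of $\J\Com$. So we may assume that $f$ comes from an arc $m(z)$. Uniqueness and the equality $(f\cdot g)\cdot g'=f\cdot(gg')$ are then clear.

In this case, $\alpha_a$ is the class of the image of $\Theta_a$. On $\tau$, the action of $g$ inserts $g(y_V)^{-1}$ at the root edge, $g(\psi_i)$ at the leaf $i$, and $g(y_{T'})g(y_T)^{-1}$ at the edge from $T$ to its parent $T'$. For $g=1+rz^k$, the parts of these linear in $r$ are $-(-\psi_0)^kr$, $\psi_i^kr$, and
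\[
(y_{T'}^k-y_T^k)\,r=-x_T\sum_{s+t=k-1}y_{T'}^sy_T^t\,r .
\]
Here $y_{T'}$ is the class $\psi_*$ of $a^*_T$, and $-y_T$ is the class $\psi_0$ of $a_T$. Summing these contributions gives the formula.
\end{proof}

As a morphism of graded operads, $\theta$ is the result of letting $\Phi$ act on the composite $\Hyper\to\Com\to\BV/\Delta$, which comes from the constant arc. Thus the description of the quasi-isomorphism found in \cite{KMS} for the spaces $\overline{\mathcal{M}}_{0,n+1}$ holds for all matroids and all building sets.

\end{document}
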